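\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mo}{\mathcal O}
\newcommand{\tx}{\tilde X}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\AAA}{\mathfrak A}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{examp}[theo]{Example}

\begin{document}

\title{Intersections of quadrics containing a linear space and their discriminant double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an integral intersection of four quadrics in $\PP_7$ that contains a plane is birational to its discriminant double octic. The singularities are arbitrary. If the discriminant is reduced, the only exceptions are the threefolds that lie on a cone over an elliptic quartic curve. In every dimension we show that the analogous two varieties are birational unless the double cover is rational, and that one of them has canonical singularities iff the other does.
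\end{abstract}

\maketitle

\section*{Introduction}

A smooth intersection of three quadrics in $\PP_5$ that contains a line is birational to the double plane branched along the discriminant of the net (see \cite{MN}, \cite{KS}). In dimension three one takes a web $W$ of quadrics in $\PP_7$ whose base locus $X_{16}$ contains a plane $\Pi$, and compares $X_{16}$ with the double cover $X_8$ of $W$ branched along the discriminant surface $S_8$. Micha{\l}ek \cite{Mi} proved that the two threefolds are birational when $W$ is generic. Cynk and Rams \cite[Thm~4.6]{CR} factored the map through a quintic $X_5\subset\PP_4$, obtained a small resolution of $X_8$, and replaced genericity with four explicit conditions:

\smallskip\noindent
{\bf [A1]:} $\sing(X_{16})$ consists of ten points, all on $\Pi$,\\
{\bf [A2]:} no four of them are collinear,\\
{\bf [A3]:} $\sing(X_5)$ consists of $46$ points,\\
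{\bf [A4]:} $\sing(S_8)$ is finite.

\smallskip\noindent
The underlying construction is a case of hyperbolic reduction, which is well understood for smooth base loci (see \cite[Ex.~1.4.4]{Be}, \cite[\S3]{KS}, \cite[Prop.~2.8]{Oh}). Those results do not apply here, because the plane forces $X_{16}$ to be singular.

Here we remove every assumption on the singularities. We keep only what is needed for the question to concern two threefolds:

\smallskip\noindent
{\bf [A0]:} {\sl the base locus is an integral scheme of the expected dimension, and some quadric of the system is smooth.}

\smallskip\noindent
In this generality birationality can fail, even if both threefolds are normal. Our main result (Thm~\ref{thm-main}) says exactly when: {\em under {\rm [A0]}, the threefolds $X_{16}$ and $X_8$ are not birational iff $X_{16}$ is irrational and one of the following holds.}

\smallskip\noindent
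{\bf [B1]:} {\sl $X_{16}$ lies on a cone, with vertex a $3$-space, over a smooth elliptic quartic curve in $\PP_3$.}\\
{\bf [B2]:} {\sl The polar spaces of $\Pi$ with respect to the smooth quadrics of $W$ lie in one hyperplane.}\\
{\bf [B3]:} {\sl In suitable coordinates $(x_0:\ldots:x_4:u_1:u_2:u_3)$ with $\Pi=\{x=0\}$, the web contains three quadrics of the form}
\[
q_1(x)+x_2u_3-x_3u_2,\qquad q_2(x)+x_3u_1-x_1u_3,\qquad q_3(x)+x_1u_2-x_2u_1 .
\]
Each of the three cases yields counterexamples. The last two force $S_8$ to be non-reduced, and the first forces $X_{16}$ to be irrational. Hence {\em if $S_8$ is reduced, then $X_{16}$ and $X_8$ are birational iff {\rm [B1]} fails.}

The proof rests on a statement valid for $n+1$ quadrics in $\PP_{2n+1}$ through a linear space of dimension $n-1$: under [A0], the base locus is birational to the discriminant double cover unless the latter is rational (Thm~\ref{thm-dich}). For $n=4$ the systems with both varieties normal and birational no longer form a constructible set (Cor.~\ref{cor-four}), so the criterion above has no algebraic analogue there.

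We also extend the rest of the theorem of Cynk and Rams to all dimensions. Their chain of birational maps exists as soon as one of its members has canonical singularities (Thm~\ref{thm-can}). For $n\ge3$ it consists of small resolutions as soon as one of the two blow-ups in it is a Calabi--Yau manifold (Thm~\ref{thm-small}). In particular, [A1] implies [A4], and \cite[Thm~4.6]{CR} holds under [A1] alone.

Sect.~\ref{sec-proj} sets up the chain of maps, using the correspondence of \cite{Mi} and the matrices of \cite{CR}. Sect.~\ref{sec-can} treats canonical singularities and small resolutions. In Sect.~\ref{sec-polar} we allow arbitrary singularities, and in Sect.~\ref{sec-web} we classify the exceptional webs in $\PP_7$.

\smallskip\noindent
{\em Convention:} The ground field is $\CC$. A {\em Calabi--Yau $n$-fold} is an integral normal projective variety of dimension $n$ with canonical singularities and trivial canonical sheaf. A birational morphism is {\em small} if it contracts no divisor.

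\section{Projection from the linear space}\label{sec-proj}

Fix $n\geq2$ and coordinates $(x:u)=(x_0:\ldots:x_{n+1}:u_1:\ldots:u_n)$ on $\PP_{2n+1}$, and put $\Pi:=\{x=0\}$. Consider linearly independent quadrics through $\Pi$,
\[
Q_i=q_i(x)+u^T\mb_i\,x,\qquad i=0,\ldots,n,
\]
where $\mb_i$ is a constant $n\times(n+2)$ matrix. Let $X$ be their scheme-theoretic intersection and let $W=\PP_n$ be the system of quadrics $Q(y):=\sum y_iQ_i$. We write $\Delta(y)$ for the determinant of $Q(y)$ and put
\[
\Omega:=\{\Delta\neq0\}\subset W,\qquad Y:=\{z^2=\Delta(y)\}\subset\PP(1,\ldots,1,n+1).
\]
Let $q_y:=\sum y_iq_i$ and $\mb(y):=\sum y_i\mb_i$, and let $q(x)$ be the column with entries $q_i(x)$. Define an $n\times(n+1)$ matrix $\ma(x)$ and a square matrix $\AAA(x)$ by
\[
\ma(x)y=\mb(y)x,\qquad \AAA(x):=\left[\,q(x)\ \big|\ \ma(x)^T\,\right].
\]
The quadric $Q(y)$ is singular at $u\in\Pi$ iff $u^T\mb(y)=0$. The polar space of $\Pi$ with respect to $Q(y)$ is given by $\mb(y)x=0$.

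The blow-up $\tilde\PP$ of $\PP_{2n+1}$ along $\Pi$ is a projective bundle over $\PP_{n+1}$. Its fiber over $x$ is the $n$-space $\Lambda_x:=\{(tx:u)\}$, with coordinates $v=(t,u)$. The column with entries $Q_i(tx,u)$ equals $t\,\AAA(x)v$. We define the schemes
\begin{gather*}
\tx:=\{\AAA(x)v=0\}\subset\tilde\PP,\qquad D:=\{\det\AAA(x)=0\}\subset\PP_{n+1},\\
Z:=\{y^T\AAA(x)=0\}=\{\mb(y)x=0,\ q_y(x)=0\}\subset\PP_{n+1}\times W .
\end{gather*}
Thus $(x,y)\in Z$ iff $\Lambda_x\subset Q(y)$. The projections give a chain
\begin{equation}\label{eq-chain}
X\stackrel{\sigma}{\longleftarrow}\tx\stackrel{\pi}{\longrightarrow}D\stackrel{\psi}{\longleftarrow}Z\stackrel{\phi}{\longrightarrow}W .
\end{equation}
For $n=3$ we have $X=X_{16}$, $D=X_5$ and $Y=X_8$.

The map $\sigma$ is an isomorphism over $X\setminus\Pi$. If $\AAA(x)$ has corank $j$, the fibers of $\pi$ and $\psi$ over $x$ are linear spaces of dimension $j-1$. Both maps are isomorphisms over the open subscheme $D^\circ\subset D$ where $j=1$, because there $\AAA$ is locally equivalent to $\operatorname{diag}(1,\ldots,1,\det\AAA)$.

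Counting equations, we see that every component of $X$, $\tx$, $D$, $Z$, $Y$ has dimension at least $n$. If one of these schemes has dimension $n$, then it is a local complete intersection, and its dualizing sheaf is trivial by adjunction. It is then integral provided it is irreducible and generically reduced.

\begin{lemm}\label{lem-fibers}
a) The fiber $\phi^{-1}(y)$ consists of two reduced points iff $y\in\Omega$. The double covers $Z$ and $Y$ are isomorphic over $\Omega$.

\noindent
b) We have $\mult_y\Delta\geq2\dim\phi^{-1}(y)$. In particular, $\mult_y\Delta\ge2$ on $\Gamma:=\{y:\rank\mb(y)<n\}$.
\end{lemm}

\begin{proof}
If $\rank\mb(y)=n-j$, then $\phi^{-1}(y)$ is the zero scheme of $q_y$ in $\PP(\ker\mb(y))=\PP_{j+1}$.

a) If $j>0$, then $Q(y)$ is singular and the fiber is infinite. If $j=0$, then $Q(y)$ is the orthogonal sum of $n$ hyperbolic planes and the binary form $q_y|_{\ker\mb(y)}$. This proves the first claim. If $\Omega\neq\emptyset$, the same splitting over $\CC(W)$ shows that the two \'etale double covers of $\Omega$ have isomorphic generic fibers, so they are isomorphic.

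b) Expand $\Delta$ along the last $n$ rows and then along the last $n$ columns. This shows that $\Delta$ lies in the square of the ideal of maximal minors of $\mb$. These minors vanish at $y$ to order at least $j$, so $\mult_y\Delta\geq2j$. The fiber has dimension $j$ unless $q_y$ vanishes on $\ker\mb(y)$. In that case $Q(y)$ vanishes on a vector subspace of dimension $n+j+2$, so its corank is at least $2j+2$, and so is $\mult_y\Delta$.
\end{proof}

\begin{lemm}\label{lem-integral}
Assume that {\rm [A0]} holds.

\noindent
a) No hyperplane contains $X$, and every quadric containing $X$ belongs to $W$. The base locus of every linear subsystem of $W$ is integral.

\noindent
b) The scheme $Y$ is integral.
\end{lemm}

\begin{proof}
a) The $Q_i$ form a regular sequence and generate the homogeneous ideal of $X$, which is prime. For the last claim, recall that a positively graded ring is a domain if its quotient by a homogeneous non-zero-divisor of positive degree is a domain.

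b) Let $\mathcal Q\subset\PP_{2n+1}\times W$ be the universal quadric and let $H$, $h$ be the two hyperplane classes. The complement of $X\times W$ in $\mathcal Q$ is a projective bundle over $\PP_{2n+1}\setminus X$ with tautological class $h$. Hence the Chow group $A_{2n}(\mathcal Q)$ is generated by $[X\times W]$ and the classes $H^ih^{n-i}\cap[\mathcal Q]$. All of them have even intersection number with $H^nh^n$. If $\Delta$ were a square, $\phi$ would have a section $y\mapsto x(y)$ over $\Omega$. The spaces $\Lambda_{x(y)}\times\{y\}$ would then sweep out a subvariety of $\mathcal Q$ with intersection number $1$.
\end{proof}

\section{Canonical singularities and small resolutions}\label{sec-can}

In this section we do not assume [A0].

\begin{lemm}\label{lem-genus}
An integral projective Gorenstein scheme $N$ of dimension $n$ with $\omega_N\cong\mo_N$ is a Calabi--Yau $n$-fold iff a resolution $\rho:\hat N\to N$ carries a non-zero regular $n$-form.
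\end{lemm}

\begin{proof}
We have $\rho_*\omega_{\hat N}\subset\mathfrak c\,\omega_N\subset\omega_N$, where $\mathfrak c$ is the conductor of the normalization. A non-zero section of the first sheaf generates the last one. If it exists, then $\mathfrak c=\mo_N$ and $\rho_*\omega_{\hat N}=\omega_N$, so $N$ is normal with canonical singularities. The converse is immediate.
\end{proof}

The equivalence for $\tx$, $D$ and $Z$ below is a special case of a theorem of Bath and Musta\c{t}\u{a} \cite[Thm~1.3]{BM}. We include the short argument available here.

\begin{theo}\label{thm-can}
If one of $X$, $\tx$, $D$, $Z$, $Y$ is a Calabi--Yau $n$-fold, then so are all five. In that case $\sigma$, $\pi$, $\psi$ are birational, and $\phi$ factors through a birational morphism $\hat\phi:Z\to Y$. Moreover, $\sigma$ is the blow-up of $\Pi$, and $\psi$ is the blow-up of the ideal of maximal minors of $\ma(x)$.
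\end{theo}

\begin{proof}
By Lemma~\ref{lem-genus}, it suffices to show that if one member of the list is Calabi--Yau, then its neighbours are integral and birational to it through the given maps.

{\em $X$ and $\tx$.} No component of $X$ lies in $\Pi$. So if $\tx$ is an integral $n$-fold, then so is $X$, and $\sigma$ is birational. Conversely, let $X$ be Calabi--Yau. The jet schemes of a local complete intersection with canonical singularities are irreducible \cite{Mu}. In particular the tangent scheme of $X$ is irreducible of dimension $2n$. Hence the set of $u\in\Pi$ with $\dim T_uX=e$ has dimension at most $2n-1-e$. The fiber of $\sigma$ over such a point is $\PP(T_uX/T_u\Pi)=\PP_{e-n}$. Thus $\dim\sigma^{-1}(\Pi)\leq n-1$, and $\tx$ is integral and birational to $X$.

{\em $\tx$, $D$ and $Z$.} Let $D_j$ be the locus where $\AAA$ has corank at least $j$. It suffices to prove that
\begin{equation}\label{eq-star}
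D\text{ is an integral $n$-fold and }\dim D_j\leq n-j\text{ for }j\geq2,
\end{equation}
for then the preimages of $D^\circ$ are dense in $\tx$ and $Z$. Suppose that $\tx$ or $Z$ is Calabi--Yau. It is not uniruled, so its general fiber over $D$ is a point. Therefore $D$ is an integral $n$-fold, and the preimage of $D_j$ has dimension at most $n-1$ for $j\ge2$. This gives \eqref{eq-star}. Suppose that $D$ is Calabi--Yau. By inversion of adjunction \cite[Thm~5.50]{KM}, the pair $(\PP_{n+1},D)$ is purely log terminal. So $D$ has multiplicity at most $c-1$ along any subvariety of codimension $c\geq2$ in $\PP_{n+1}$. Its multiplicity along $D_j$ is at least $j$, and \eqref{eq-star} follows again.

{\em $Z$ and $Y$.} The map $\phi$ is surjective. If $Z$ is an integral $n$-fold, the general fiber of $\phi$ is finite and reduced, so it consists of two points. By Lemma~\ref{lem-fibers}.a, $Y$ is integral and birational to $Z$. Conversely, if $Y$ is Calabi--Yau, then $(W,\frac12\Delta)$ is Kawamata log terminal \cite[Prop.~5.20]{KM}. So $\Delta$ has multiplicity less than $2c$ along any subvariety of codimension $c\geq1$. By Lemma~\ref{lem-fibers}.b, the general fiber of $\phi$ over such a subvariety has dimension less than $c$. Hence every component of $Z$ dominates $W$, and Lemma~\ref{lem-fibers}.a shows that $Z$ is integral and birational to $Y$.

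Stein factorization now gives $\hat\phi$. Since $\tx$ is integral, it is the strict transform of $X$. At a general point of $D$ the kernel of $\AAA(x)$ is spanned by a vector with $t\ne0$, so $\rank\ma(x)=n$. Thus $Z$ is the closure of the graph of the map given by the signed maximal minors of $\ma(x)$.
\end{proof}

\begin{lemm}\label{lem-smooth}
The scheme $\tx$ is smooth of dimension $n$ iff $Z$ is. This holds for general $W$.
\end{lemm}

\begin{proof}
Put $F:=y^T\AAA(x)v$. The equations of $\tx$ are the derivatives of $F$ with respect to $y$, and those of $Z$ are its derivatives with respect to $v$. By the Jacobian criterion, each of the two conditions says that $F$ has no critical point with $x$, $y$, $v$ all non-zero. The equations of $Z$ are $n$ arbitrary forms of bidegree $(1,1)$ and an arbitrary form of bidegree $(2,1)$, so the last claim follows from Bertini's theorem.
\end{proof}

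For general complete intersection threefolds, contractions like $\psi$ and $\hat\phi$ are studied in \cite{BCLR}. The next theorem needs only smoothness. The idea of excluding a contracted divisor by computing its class comes from \cite[Lemma~2.6]{CR}.

\begin{theo}\label{thm-small}
Let $n\geq3$. If $\tx$ or $Z$ is smooth of dimension $n$, then $\sigma$, $\pi$, $\psi$ and $\hat\phi$ are small projective resolutions.
\end{theo}

\begin{proof}
Both schemes are smooth by Lemma~\ref{lem-smooth}. By the Lefschetz theorem for ample vector bundles \cite[Thm~7.1.1]{La}, $Z$ is connected and $\Pic Z=\ZZ a\oplus\ZZ h$, where $a$, $h$ are the hyperplane classes of $\PP_{n+1}$ and $W$. In particular Thm~\ref{thm-can} applies. From $[Z]=(a+h)^n(2a+h)$ we obtain
\begin{align*}
h^n&=2, & ah^{n-1}&=2n+1, & a^2h^{n-2}&=n^2,\\
a^n&=n+2, & a^{n-1}h&=\tfrac12n(n+3), & a^{n-2}h^2&=\tfrac16n(n-1)(n+4).
\end{align*}

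{\em The map $\hat\phi$.} Suppose that it contracts a prime divisor $G$. Then $Gh^{n-1}=0$, so $G=k((2n+1)h-2a)$ for an integer $k\ne0$, and
\[
G^2h^{n-2}=-2k^2(2n^2+4n+1).
\]
The preimage $\Sigma\subset Z$ of a general plane in $W$ is a smooth irreducible surface with $K_\Sigma=(n-2)h$. The curve $G\cap\Sigma$ is reduced and lies in finitely many fibers of $\phi$; let $e$ be the number of fibers it meets. Its part in each of them is a line or a reduced conic, which has self-intersection $-2$ by adjunction. Hence $e\geq2n^2+4n+1$. By Lemma~\ref{lem-fibers}.b these fibers lie over singular points of a reduced plane curve of degree $2n+2$. Such a curve has at most $\binom{2n+2}{2}=2n^2+3n+1$ singular points, a contradiction.

{\em The maps $\psi$ and $\pi$.} Suppose that $\psi$ contracts a prime divisor $G=\alpha a-\beta h$, so that $Ga^{n-1}=0$. The preimage of a general $3$-space in $\PP_{n+1}$ is a smooth surface. As above, $G$ meets it in $e$ disjoint $(-2)$-curves, which are fibers of $\psi$ and have $h$-degree one. Thus $Gha^{n-2}=e$ and $-2e=G^2a^{n-2}=-\beta e$. We have $e\neq0$, because $(a^n)(a^{n-2}h^2)<(a^{n-1}h)^2$ and $G\ne0$. So $\beta=2$ and $\alpha(n+2)=n(n+3)$. This is impossible, as $n(n+3)\equiv-2\pmod{n+2}$. Hence $\psi$ is small. So is $\pi$, whose fibers have the same dimensions.

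{\em The map $\sigma$.} We can now identify $\Pic\tx=\Pic D^\circ=\Pic Z$. Let $S:=\{t=0\}\subset\tx$, so that $H=a+S$ is the hyperplane class of $X$. Over $D^\circ$ the adjugate of $\AAA$ is $vy^T$ up to a unit. Its first row consists of the signed maximal minors of $\ma$, whence $na=S+h$. Therefore $H$, $S$ form a basis of $\Pic\tx$, and $s:=Sa^{n-1}=\frac12n(n+1)$. Since $H^n=2^{n+1}$ and $SH^{n-1}=1$, a prime divisor contracted by $\sigma$ has class $G=k(2^{n+1}S-H)$ for an integer $k\neq0$. Then
\[
|Ga^{n-1}|\geq(2^{n+1}-1)s-(n+2)>s.
\]
But $G$ is a component of $S$, so $0\leq Ga^{n-1}\leq s$, a contradiction.
\end{proof}

\begin{cor}\label{cor-A1}
For $n=3$, condition {\rm [A1]} implies {\rm [A4]} and all conclusions of \cite[Thm~4.6]{CR}.
\end{cor}

\begin{proof}
Under [A1], the threefold $X_{16}$ is nodal and its blow-up along $\Pi$ is smooth \cite[\S1]{CR}. By Thm~\ref{thm-can} this blow-up is $\tx$, and $Z$ is the blow-up of $X_5$ used in \cite{CR}. By Thm~\ref{thm-small}, $\hat\phi$ is a small resolution of $X_8$. So $X_8$ and $S_8$ have isolated singularities.
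\end{proof}

\section{Polar spaces and arbitrary singularities}\label{sec-polar}

From now on we assume [A0]. For $y\notin\Gamma$, the polar space of $\Pi$ is the cone over the line $\ell_y:=\PP(\ker\mb(y))\subset\PP_{n+1}$. Put
\[
P:=\{(x,y):\mb(y)x=0\}\subset\PP_{n+1}\times W .
\]
Over $W\setminus\Gamma$ this is a $\PP_1$-bundle. Let $P_0$ be the closure of that bundle, and let $Z_0\subset P_0$ be the closure of $\phi^{-1}(\Omega)$. By Lemmata~\ref{lem-fibers} and~\ref{lem-integral}, $Z_0$ is irreducible and birational to $Y$. Denote by
\[
T\subset M\subset\PP_{n+1}
\]
the images of $Z_0$ and $P_0$, and put $k:=n-\dim T$. Thus $M$ is the variety swept out by the lines $\ell_y$. A general point $x\in T$ corresponds to an $n$-space $\Lambda_x\supset\Pi$ on a general quadric of $W$.

\begin{theo}\label{thm-dich}
Let $x$ be a general point of $T$.

\noindent
a) If $\Lambda_x$ meets $X\setminus\Pi$, then $X$ is birational to $Y$, and the projection from $\Pi$ maps $X$ into $T$.

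\noindent
b) Otherwise $Y$ is rational, $T=M\neq\PP_{n+1}$, and $\rank\ma(x)=n-k-1$.

\noindent
In particular, $X$ is birational to $Y$ unless $Y$ is rational.
\end{theo}

\begin{proof}
The fibers $Z_x\subset P_x$ of $Z$ and $P$ over $x$ are linear subspaces of $W$. They meet $\Omega$, so they coincide with the fibers of $Z_0$ and $P_0$. Hence $\dim Z_x=k$ and $\rank\AAA(x)=n-k$. Over a dense open subset of $T$, the variety $Z_0$ is the projectivized kernel of a map of vector bundles of constant rank. So $Y$ is birational to $T\times\PP_k$.

The points of $X\cap\Lambda_x$ outside $\Pi$ are the solutions $u$ of
\begin{equation}\label{eq-linear}
q(x)+\ma(x)^Tu=0 .
\end{equation}

a) If \eqref{eq-linear} is solvable, then $\rank\ma(x)=n-k$, and the solutions form an affine space of dimension $k$. As $x$ varies in a dense open subset of $T$, these spaces fill an $n$-dimensional locally closed subset of $X$ that is birational to $T\times\PP_k$. Since $X$ is integral, this subset is dense.

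b) If \eqref{eq-linear} is not solvable, then $\rank\ma(x)=n-k-1$, so $\dim P_x=k+1$. The preimage of $T$ in $P_0$ has dimension $n+1$ and is therefore all of $P_0$. Thus $M=T$, and $P_0$ is generically the projectivization of a vector bundle of rank $k+2$ on $T$.

Let $G\subset P_0$ be a general divisor of bidegree $(1,1)$. It is integral by Bertini's theorem. It meets a general line $\ell_y$ in one point, so it is birational to $W$. It meets a general $P_x$ in a hyperplane, so it is also birational to $T\times\PP_k$. Hence $Y$ is rational.
\end{proof}

We will often use the following consequence:
\begin{equation}\label{eq-test}
\text{\em if a form in $x$ vanishes on $M$ but not on $X$, then $Y$ is rational.}
\end{equation}

\begin{lemm}\label{lem-cone}
Let $1\leq r\leq n$. Suppose that $Q_0,\ldots,Q_{r-1}$ do not involve $u_r,\ldots,u_n$, and let $V\subset\PP_{n+r}$ be the variety they define in the remaining coordinates. Let $d(x)$ be the minor of $\ma(x)$ in the rows $u_r,\ldots,u_n$ and the columns $y_r,\ldots,y_n$. Then $d$ vanishes on $M$. If $d$ does not vanish on $V$, then $X$ is birational to $V$ and $Y$ is rational.
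\end{lemm}

\begin{proof}
The rows $u_r,\ldots,u_n$ of $\mb(y)$ depend only on $(y_r,\ldots,y_n)$. For $y\in\Omega$ this vector is therefore non-zero. For $x\in\ell_y$ it lies in the kernel of the submatrix that defines $d$, so $d(x)=0$. Where $d\neq0$, the equations $Q_r=\ldots=Q_n=0$ determine $u_r,\ldots,u_n$ uniquely. Thus $X\cap\{d\ne0\}\cong V\cap\{d\neq0\}$, and we conclude by Lemma~\ref{lem-integral}.a and \eqref{eq-test}.
\end{proof}

\begin{prop}\label{prop-examples}
Let $2\leq r\leq n$. Let $V\subset\PP_{n+r}$ be a normal complete intersection of $r$ quadrics that contains a linear space $\Pi'\not\subset\sing(V)$ of dimension $r-2$. Then there is a system $W$ satisfying {\rm [A0]} such that $X$ is normal and birational to $V$, whereas $Y$ is rational. If $r<n$, then $Y$ can be taken normal as well.
\end{prop}

\begin{proof}
Choose coordinates $(x:u_1:\ldots:u_{r-1})$ with $\Pi'=\{x=0\}$. Let $Q_0,\ldots,Q_{r-1}$ be the equations of $V$, and let $Q_r,\ldots,Q_n$ be general quadrics through $\Pi$. In particular $Q_n$ is smooth. The quadrics through $\Pi$ embed $\PP_{2n+1}\setminus\Pi$, so $X\setminus\Pi$ is a normal irreducible $n$-fold by Bertini's theorem. Hence $X$ is an integral complete intersection. At a fixed point of $\Pi$ over a smooth point of $V$, the differentials of $Q_0,\ldots,Q_n$ are independent, because the conormal space of $\Pi$ has dimension $n+2$. Thus $X$ is smooth in codimension one, hence normal. The general minor $d$ does not vanish on $V$, so Lemma~\ref{lem-cone} applies.

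A smooth intersection of two quadrics in $\PP_{2n+1}$ contains an $(n-1)$-space, and its pencil has $2n+2$ distinct singular members \cite{Re}. So if $r<n$, the restriction of $\Delta$ to the pencil spanned by $Q_{n-1}$ and $Q_n$ is reduced. Then $\Delta$ is reduced and $Y$ is normal.
\end{proof}

\begin{cor}\label{cor-four}
For $n=4$, the systems such that $X$ and $Y$ are normal and birational to each other do not form a constructible set.
\end{cor}

\begin{proof}
The quintuples in which $Q_0,Q_1,Q_2$ do not involve $u_3,u_4$ form a vector space. On a dense open subset of it, $V\subset\PP_7$ is smooth and the conclusions of Prop.~\ref{prop-examples} hold. There $X$ is birational to $Y$ iff $V$ is rational. Hassett, Pirutka and Tschinkel \cite[Thm~1]{HPT} proved that a very general smooth intersection of three quadrics in $\PP_7$ is irrational, while the rational ones are dense. Every such intersection contains a line. Hence both behaviours occur in every dense open subset of our vector space.
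\end{proof}

\section{Webs of quadrics in $\PP_7$}\label{sec-web}

In this section $n=3$ and [A0] holds. Condition [B2] says that $M$ lies in a hyperplane of $\PP_4$. We say that a linear system of quadrics is singular along a set if each of its members is. Observe that
\begin{equation}\label{eq-net}
\text{\em if a net in $W$ is singular at a point of $\Pi$, then {\rm [B2]} holds.}
\end{equation}
Indeed, for that point $u$ we have $u^T\mb(y)x=\lambda(y)l(x)$ with linear forms $\lambda$, $l$. For $y\in\Omega$ this is a non-zero form in $x$, so $l$ vanishes on $\ell_y$.

Let $m$ be the dimension of the vector space $\{y:\mb(y)=0\}$ of quadrics singular along $\Pi$. By \eqref{eq-net}, $m\leq2$ unless [B2] holds.

For a net $N\subset W$, let $\ma_N(x)$ be the $3\times3$ matrix obtained by restricting $\ma(x)$ to $N$. We use the classification of spaces of matrices of rank at most two (\cite{At}, \cite{EH}). It says that a $3\times3$ matrix of linear forms with zero determinant can be brought, by constant row and column operations, to one of two forms: a matrix with a zero block of size $i\times(4-i)$, or a skew-symmetric matrix with independent entries above the diagonal. For $\ma_N$, the case $i=1$ gives [B2] by \eqref{eq-net}, and the skew-symmetric case is [B3]. We obtain the following lemma.

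\begin{lemm}\label{lem-EH}
Suppose that {\rm [B2]} and {\rm [B3]} fail and that $\det\ma_N=0$. Then $N$ contains a quadric singular along $\Pi$ or a pencil singular along a line in $\Pi$. \qed
\end{lemm}

We also recall that the secant variety of an irreducible non-degenerate projective variety of codimension at most two is the whole space.

\begin{lemm}\label{lem-findnet}
If $M\neq\PP_4$ and {\rm [B2]} fails, then $\det\ma_N=0$ for some net $N\subset W$.
\end{lemm}

\begin{proof}
Every matrix $\ma(x)$ has a kernel, so some component of $P$ maps onto $\PP_4$. It is not $P_0$, hence its image $R\subset W$ lies in $\Gamma$. If $R$ is contained in a plane $N$, then $\ma_N(x)$ has a kernel for every $x$, and we are done. Suppose that $R$ spans $W$.

If $R$ is a curve, the fibers of $P$ over $R$ have dimension at least $3$, so $\rank\mb\leq1$ on $R$. Then $\rank\mb\leq2$ on the secant variety of $R$, which is $W$. This contradicts $\Omega\neq\emptyset$.

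So $R$ is a surface of degree at least two. The Pl\"ucker coordinates of $\ell_y$ are the signed $3\times3$ minors of $\mb(y)$. After division by the equation of $R$ they become forms of degree at most one. Hence the lines $\ell_y$ are dense in a linear subspace of the Grassmannian. Such a subspace consists of the lines in a plane, or of the lines through a point in a linear space. In both cases $M$ is a linear space, and [B2] holds, a contradiction.
\end{proof}

\begin{lemm}\label{lem-pencil}
Suppose that {\rm [B2]} fails, that $m\neq1$, and that a pencil in $W$ is singular along a line in $\Pi$. Then $X_8$ is rational, and $X_{16}$ is rational unless {\rm [B1]} holds.
\end{lemm}

\begin{proof}
We may assume that the pencil is spanned by $Q_0,Q_1$ and that these do not involve $u_2,u_3$. They define an integral threefold $V\subset\PP_5$. We first show that $X_8$ is rational and $X_{16}$ is birational to $V$.

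Let $m=0$, and consider the $2\times2$ minor $d$ of Lemma~\ref{lem-cone}. A $2\times2$ matrix of linear forms with zero determinant has a zero row or a zero column after constant operations. Either would give a net singular at a point of $\Pi$, so $d\neq0$. If $d$ vanished on $V$, it would be a member of the pencil singular along $\Pi$. Hence Lemma~\ref{lem-cone} applies.

Let $m=2$. By \eqref{eq-net} the pencil consists of the quadrics singular along $\Pi$. So $V$ is a cone over an integral non-degenerate quartic surface $V'\subset\PP_4$, and $\mb(y)$ depends only on $(y_2,y_3)$. The locus where the last two columns of $\ma(x)$ are dependent is the union of $M$ and finitely many proper linear subspaces. The Pl\"ucker coordinates of $\ell_y$ are binary cubics, so $M$ is a line or a surface of degree at most $3$. Thus $V'$ is not contained in that locus. Over a general point of $V'$, the equations $Q_2=Q_3=0$ therefore define an affine line. It follows that $X_{16}$ is birational to $V'\times\PP_1$, hence to $V$. It also follows that $X_{16}$ dominates $V'\not\subset M$, so $X_8$ is rational by \eqref{eq-test}.

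Now write $V$ as a cone over an integral intersection $V_0$ of two quadrics with no common singular point. If $V_0$ is singular, then projection from a singular point maps it birationally onto an irreducible quadric. If $V_0$ is smooth of dimension at least two, then projection from a line on it shows that it is rational. In the remaining case $V_0$ is a smooth elliptic quartic curve, and [B1] holds.
\end{proof}

\begin{lemm}\label{lem-mone}
If {\rm [B2]} and {\rm [B3]} fail and $m=1$, then $X_{16}$ is birational to $X_8$.
\end{lemm}

\begin{proof}
We may assume that $Q_0=q_0(x)$. This quadric is irreducible by Lemma~\ref{lem-integral}.a. Let $N$ be the net spanned by $Q_1,Q_2,Q_3$ and put $d:=\det\ma_N$. No member of $N$ is singular along $\Pi$. No pencil in $N$ is singular along a line in $\Pi$, since together with $Q_0$ it would contradict \eqref{eq-net}. So $d\neq0$ by Lemma~\ref{lem-EH}.

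If $q_0$ does not divide $d$, then both threefolds are rational by Lemma~\ref{lem-cone} with $r=1$. Otherwise $d=q_0l$ with $l$ linear. Since $d$ vanishes on $M$ and [B2] fails, $q_0$ vanishes on $M$. Suppose that we are in case b) of Thm~\ref{thm-dich}. For general $x\in M=T$, the fiber $Z_x$ contains both $Q_0$ and a smooth quadric. Hence $k\geq1$, and $\rank\ma\leq1$ on $M$. The variety $M$ is non-degenerate and swept out by lines, so $\dim M\ge2$ and its secant variety is $\PP_4$. Thus $\rank\ma\leq2$ everywhere, contrary to $d\neq0$. We are therefore in case a).
\end{proof}

\begin{lemm}\label{lem-skew}
If {\rm [B3]} holds, then $S_8$ is non-reduced, $X_8$ is rational, and $X_{16}$ is birational to the cubic threefold $x_1q_1+x_2q_2+x_3q_3=0$.
\end{lemm}

\begin{proof}
Let $Q_1,Q_2,Q_3$ be the quadrics in [B3], and write $Q_0=q_0(x)+u\cdot l(x)$ with a vector $l$ of linear forms. With $x':=(x_1,x_2,x_3)$ and $y':=(y_1,y_2,y_3)$ we have
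\[
\mb(y)x=y_0\,l(x)+y'\times x'.
\]
So $\Gamma$ contains the plane $y_0=0$, and $S_8$ is non-reduced by Lemma~\ref{lem-fibers}.b. Taking the scalar product with $x'$, we see that $p:=x'\cdot l(x)$ vanishes on $M$. If $p=0$, then $l=w\times x'$ for a constant vector $w$, and $\Gamma=W$, which is excluded. Hence $p\neq0$. The same scalar product now shows that $\mb(y)=0$ only for $y=0$. By Lemma~\ref{lem-integral}.a, no non-zero form in $x$ of degree at most two vanishes on $X_{16}$. In particular $p$ does not, so $X_8$ is rational by \eqref{eq-test}.

Put $c:=x_1q_1+x_2q_2+x_3q_3$. Where $p\neq0$, the equations $Q_1=Q_2=Q_3=0$ are solvable in $u$ iff $c=0$. The solutions differ by multiples of $x'$, and exactly one of them satisfies $Q_0=0$. So a dense open subset of $X_{16}$ is isomorphic to $\{c=0,\ p\ne0\}$. Finally, $c$ is irreducible, because it vanishes on $X_{16}$ and no proper factor can.
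\end{proof}

We can now prove the main result.

\begin{theo}\label{thm-main}
Let $W$ be a web of quadrics in $\PP_7$ that contains a smooth quadric, and whose base locus $X_{16}$ is an integral threefold containing a plane $\Pi$.

\noindent
a) The threefolds $X_{16}$ and $X_8$ are not birational iff $X_{16}$ is irrational and one of {\rm [B1]}, {\rm [B2]}, {\rm [B3]} holds. Each of these three conditions implies that $X_8$ is rational.

\noindent
b) If $S_8$ is reduced, then $X_{16}$ and $X_8$ are birational iff $X_{16}$ does not lie on a cone over a smooth elliptic quartic curve.
\end{theo}

\begin{proof}
a) If [B2] or [B3] holds, then $X_8$ is rational by \eqref{eq-test} or Lemma~\ref{lem-skew}. Suppose that [B1] holds and [B2] fails. The pencil of quadrics through the cone lies in $W$. Projection from the vertex maps $\Pi$ onto a linear subspace of the elliptic curve, which is empty or a point. In the first case the pencil is singular along $\Pi$, so $m=2$. In the second case it is singular along a line in $\Pi$. Then no member of the pencil is singular along $\Pi$, because the curve is smooth, and no other member of $W$ is, by \eqref{eq-net}. So $m=0$. In both cases $X_8$ is rational by Lemma~\ref{lem-pencil}. This proves the last claim and the implication ($\Leftarrow$).

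Conversely, suppose that the threefolds are not birational. By Thm~\ref{thm-dich}, $X_8$ is rational, $X_{16}$ is irrational, and $M\neq\PP_4$. Assume that [B2] and [B3] fail. Then $m\in\{0,2\}$ by Lemma~\ref{lem-mone}. Some pencil in $W$ is singular along a line in $\Pi$: this is clear if $m=2$, and follows from Lemmata~\ref{lem-findnet} and~\ref{lem-EH} if $m=0$. Lemma~\ref{lem-pencil} now gives [B1].

b) Condition [B3] is excluded by Lemma~\ref{lem-skew}. By Lemma~\ref{lem-fibers}.b we have $\dim\Gamma\leq1$, so $\mb:\mo^{5}\to\mo(1)^{3}$ is surjective on a general line in $W$. A non-zero linear form vanishing on $M$ would kill its kernel and induce a non-zero map $\mo(1)^{3}\to\mo$ on that line. There is no such map, so [B2] is excluded too. Finally, under [B1] the non-degenerate variety $X_{16}$ dominates the elliptic curve, so it is irrational. The claim follows from a).
\end{proof}

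\begin{examp}
Each of the three conditions occurs for webs whose two threefolds are not birational.

\noindent
[B1]: Apply Prop.~\ref{prop-examples} with $n=3$, $r=2$ to a cone $V\subset\PP_5$ over an elliptic quartic curve and a smooth point $\Pi'\in V$. Here both $X_{16}$ and $X_8$ are normal.

\noindent
[B2]: Apply Prop.~\ref{prop-examples} with $n=r=3$ to a smooth intersection $V$ of three quadrics in $\PP_6$ and a line on it. Then [B2] holds by \eqref{eq-net}, and $V$ is irrational \cite{Be}. As $V$ is a Fano manifold, it dominates no elliptic curve. So reducedness of $S_8$ cannot be dropped from Thm~\ref{thm-main}.b, even for normal $X_{16}$.

\noindent
[B3]: A smooth cubic threefold contains a line, so its equation can be written as $x_1q_1+x_2q_2+x_3q_3$, where the $q_i$ have no common zero on that line. Away from $\Pi$, the three quadrics in [B3] cut out a bundle of affine lines over the complement of the line in the cubic. By Bertini's theorem, adding a general quadric through $\Pi$ gives a web that satisfies [A0]. Its base locus is birational to the cubic, which is irrational \cite{CG}.
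\end{examp}

\noindent
{\sl Final remarks:} a) Under [B1] the web contains a pencil of quadrics of rank at most $4$, so $S_8$ has multiplicity at least $4$ along a line. Hence, under [A0], the two threefolds are birational whenever $S_8$ is reduced and has no such line. In particular [A4] suffices.

\noindent
b) Under [B2] and [B3], Thm~\ref{thm-main} reduces the question to the rationality of $X_{16}$. We do not decide that for every member of these two families.

\end{document}
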